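\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{THEOREM}[section]
\newtheorem{cor}[thm]{COROLLARY}
\newtheorem{defn}[thm]{DEFINITION}
\newtheorem{lemma}[thm]{LEMMA}
\newtheorem{prop}[thm]{PROPOSITION}

\newcommand{\fM}{{\mathfrak{M}}}
\newcommand{\mR}{{\mathbb R}}
\newcommand{\mZ}{{\mathbb Z}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\e}{{\epsilon}}
\newcommand{\vp}{{\varphi}}

\begin{document}

\begin{abstract}
We give a short and elementary proof that a matchbox manifold is an inverse limit of triangulated branched manifolds with simplicial bonding maps. The method is to immerse the leaves in Euclidean space, and then press the image onto a polyhedron by piecewise linear maps, one for each foliation chart. A triangulation of this polyhedron lifts to all of the leaves at once, and clopen partitions of the lifted vertices yield the branched manifolds. No use is made of the leafwise geometry or the holonomy pseudogroup, nor of the triangulation theorem for manifolds.
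\end{abstract}

\title{Polyhedral approximations of matchbox manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\section{Introduction}\label{sec-intro}

A \emph{matchbox manifold} is a continuum $\fM$ which is locally the product of $\mR^n$ with a totally disconnected space, and whose path components, the \emph{leaves}, have a differentiable structure varying continuously in the transverse direction. The model examples are the expanding attractors, which Williams \cite{Williams1974} described as inverse limits of branched manifolds. Similar descriptions were found for substitution tiling spaces by Anderson and Putnam \cite{AP1998}, and for more general tiling spaces by G\"ahler and Sadun \cite{Sadun2003} and by Bellissard, Benedetti and Gambaudo \cite{BBG2006}.

Such a description is called a \emph{presentation} of $\fM$. It consists of compact connected branched $n$-manifolds $M_\ell$, surjective bonding maps $p_\ell \colon M_\ell \to M_{\ell-1}$, and a homeomorphism of $\fM$ with the inverse limit. Clark, Hurder and Lukina showed in \cite[Theorem~1.1]{CHL2014} that a minimal matchbox manifold without holonomy has a presentation in which the $M_\ell$ are triangulated and the $p_\ell$ are proper simplicial maps. Our aim is to give a simple proof of their theorem. The two dynamical hypotheses play no role in this proof, so we leave them out of the statement.

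\begin{thm}\label{thm-main}
Let $\fM$ be a matchbox manifold of dimension $n \geq 1$. There are compact connected triangulated branched $n$-manifolds $M_\ell$ for $\ell \geq \ell_0$, and proper surjective simplicial maps $p_\ell$ which collapse no simplex, such that
\[
\fM ~\cong~ \varprojlim \, \{ p_\ell \colon M_\ell \to M_{\ell-1} \mid \ell > \ell_0 \} .
\]
If $\fM$ is not a manifold, one can also arrange that no $p_\ell$ is a homeomorphism.
\end{thm}

The main difficulty is to triangulate the leaves in such a way that nearby plaques are triangulated alike. In \cite{CHL2014} this is done by patching together the stable Delaunay triangulations of \cite{CHL2013}, guided by a coding of the holonomy pseudogroup. The closest other works are those of Alcalde Cuesta, Lozano Rojo and Macho Stadler \cite{ALM2011}, and of Lozano Rojo \cite{LR2013}. The first extends the triangulation theorem for $C^1$ manifolds to transversely Cantor laminations, and obtains presentations in the minimal case without holonomy. The second quotes that triangulation theorem, whose proof it describes as long, and removes both hypotheses by using decorated patterns in the holonomy coverings of the leaves. Thus the generality of Theorem~\ref{thm-main} is not new, and the contribution here is the proof. The branched manifolds of \cite{ALM2011,LR2013} are also given differentiable structures; as in \cite{CHL2014}, we make no claim of this kind.

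In our approach, triangulations are never matched on the overlaps of charts. We start with a leafwise immersion $F \colon \fM \to \mR^N$. The image of a plaque is a graph, so there is an explicit local retraction of $\mR^N$ onto it. We replace these retractions by their linear interpolations on a fine grid, and apply them to $F$ one chart after another. Each step makes the image of one chart polyhedral, and it cannot undo the earlier steps, since a composition of piecewise linear maps is piecewise linear. The final image is a single polyhedron, which we triangulate once. The presentation is then given by a formula in barycentric coordinates.

Several of the ingredients are borrowed. The map $F$ is the one from the standard proof of the Whitney embedding theorem. Straightening one chart at a time by linear interpolation, with control on derivatives, is the idea of Whitehead's triangulation theorem \cite{Whitehead1940}, and the grid triangulation is due to Freudenthal \cite{Freudenthal1942}. Compositions of local projections are used to construct manifolds by Reifenberg \cite{Reifenberg1960}, and by Fefferman, Ivanov, Kurylev, Lassas and Narayanan \cite{FIKLN2020}. Our last step, which labels vertices by finer and finer clopen sets, is a stripped-down form of the decorations in \cite{LR2013} and the collars in \cite{AP1998,Sadun2003}. The only outside results required are the contraction principle and the elementary facts on polyhedra recalled in Section~\ref{subsec-branched}.

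Section~\ref{sec-concepts} contains the definitions. Section~\ref{sec-straight} constructs the map of $\fM$ onto a polyhedron, and Section~\ref{sec-limits} deduces Theorem~\ref{thm-main} from it.

\section{Matchbox manifolds and branched manifolds}\label{sec-concepts}

In this section, we fix the definitions and notation. Euclidean spaces carry the maximum norm $|\cdot|$, linear maps carry the corresponding operator norm, and $Q_R = [-R,R]^n$. A \emph{transversal space} is a non-empty, compact, totally disconnected metric space. Such a space has finite clopen partitions of arbitrarily small mesh, and any continuous map from a connected space into it is constant.

\subsection{Foliation charts}

Let $T$ be a transversal space. A map $G$ from an open subset of $\mR^d \times T$ to a Euclidean space is \emph{leafwise $C^1$} if $G$ and its derivative $DG$ in the first variable are jointly continuous.

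\begin{defn}\label{def-mm}
A \emph{matchbox manifold} of dimension $n$ is a compact connected metric space $\fM$, covered by open sets $U$ with homeomorphisms $\vp = (\lambda, \pi) \colon U \to \mR^n \times T$, where each $T$ is a transversal space and $\lambda' \circ \vp^{-1}$ is leafwise $C^1$ for any two charts $\vp$ and $\vp' = (\lambda',\pi')$.
\end{defn}

The smooth charts of \cite[Section~2]{CHL2014} have this form, once $(-1,1)^n$ is identified with $\mR^n$ by a diffeomorphism.

After translating coordinates, compactness gives charts $\vp_i = (\lambda_i, \pi_i) \colon U_i \to \mR^n \times T_i$, for $1 \leq i \leq \nu$, such that the compact sets
\[
C_i(R) = \lambda_i^{-1}(Q_R)
\]
cover $\fM$ when $R = 1$. A \emph{plaque} will mean one of the sets $\vp_i^{-1}(Q_5 \times \{t\})$, which we identify with $Q_5$ by means of $\lambda_i$.

For a continuous map $H \colon \fM \to \mR^N$, let $\|H\|$ be the least $c \in [0,\infty]$ such that $|H| \leq c$ and $H$ is $c$-Lipschitz on every plaque. As $Q_5$ is convex, it suffices to verify the Lipschitz condition near each point of the plaque.

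\subsection{Boxes}

We also need product neighborhoods which are not differentiable.

\begin{defn}\label{def-box}
A \emph{box} is a compact set $B \subset \fM$ with a homeomorphism $(\mu, \theta) \colon B \to E \times S$, where $E \subset \mR^n$ is a closed $n$-cube and $S$ is a transversal space, such that the \emph{core} $B^\circ = \mu^{-1}({\rm int}\, E)$ is open in $\fM$. It is a box \emph{about $x$} if $x \in B^\circ$.
\end{defn}

By passing to a smaller cube and a clopen subset of $S$, a box about $x$ can be shrunk to fit in any neighborhood of $x$.

\begin{lemma}\label{lem-box}
Let $\mu \colon C_i(5) \to \mR^n$ be continuous, and suppose that $\mu - \lambda_i$ is bounded by $1/2$ and is $1/2$-Lipschitz on each plaque of the chart $\vp_i$. Then $\mu$ is injective on these plaques, and $(\mu, \pi_i) \colon \mu^{-1}(Q_2) \to Q_2 \times T_i$ is a box about every point of $C_i(1)$.
\end{lemma}
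\proof
On a plaque write $\mu(u) = u + e(u)$. Then $|\mu(u) - \mu(u')| \geq |u-u'|/2$, so $\mu$ is injective there. For $v \in Q_2$, the map $u \mapsto v - e(u)$ is a contraction of $Q_5$, and its fixed point solves $\mu(u) = v$. Hence $(\mu,\pi_i)$ is a continuous bijection from the compact set $\mu^{-1}(Q_2)$ onto $Q_2 \times T_i$, and so a homeomorphism. The core $\{|\mu| < 2\}$ contains $C_i(1)$. It is open in $\fM$, as it is open in $C_i(5)$ and contained in $C_i(3)$.
\endproof

\subsection{Branched manifolds}\label{subsec-branched}

We abbreviate ``piecewise linear'' to PL, and use three facts from \cite[Chapters~1 and 2]{RS1972}. Compositions of PL maps are PL. The image of a compact polyhedron under a PL map is a compact polyhedron. A finite union of compact polyhedra in $\mR^N$ has a triangulation in which each of them is a subcomplex. A \emph{PL $n$-ball} is the image of an $n$-cube under an injective PL map.

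The branched manifolds in Theorem~\ref{thm-main} will be of the following special kind.

\begin{defn}\label{def-branched}
A \emph{triangulated branched $n$-manifold} is a finite simplicial complex $M$ with a simplicial map $\Pi \colon M \to K$ to a finite complex, subcomplexes $W_\alpha \subset M$, and subcomplexes $D_\alpha \subset K$ which are PL $n$-balls, such that:
\begin{enumerate}
\item $W_\alpha$ is a finite union of subcomplexes, called \emph{sheets}, each of which $\Pi$ maps isomorphically onto $D_\alpha$;
\item for each $z \in M$ there is an $\alpha$ with $z \in {\rm int}\, W_\alpha$ and $\Pi(z) \notin \partial D_\alpha$.
\end{enumerate}
\end{defn}

The maps $\Pi \colon W_\alpha \to D_\alpha$ are branched charts as in Williams \cite{Williams1974}, in the PL category, and they agree on overlaps. Moreover, each point has an open neighborhood which is a finite union of open $n$-disks, which is the notion of branched manifold in \cite[Theorem~10.1]{CHL2014}. Indeed, take $z$ and $\alpha$ as in (2), and let $O$ be the open set obtained from ${\rm int}\, W_\alpha$ by removing the sheets of $W_\alpha$ which miss $z$. If $\Delta \subset D_\alpha$ is a sufficiently small open $n$-disk about $\Pi(z)$, then its copies in the sheets through $z$ lie in $O$, and their union is the open set $O \cap \Pi^{-1}(\Delta)$.

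\section{Straightening the plaques}\label{sec-straight}

In this section, we map $\fM$ onto a polyhedron, so that locally the transversals are collapsed and the plaques are embedded.

\begin{defn}\label{def-poly}
A continuous map $H \colon \fM \to \mR^N$ is \emph{polyhedral at $x$} if there is a box $(\mu,\theta) \colon B \to E \times S$ about $x$, and a PL map $g \colon E \to \mR^N$, such that $H = g \circ \mu$ on $B$.
\end{defn}

The box in this definition can be taken as small as we wish.

\begin{thm}\label{thm-straight}
There is a continuous map $f \colon \fM \to \mR^N$, for some $N$, which is polyhedral at every point and injective on every plaque.
\end{thm}

\subsection{Local retractions}

Set $N = n\nu$, and write $y \in \mR^N$ as $(y^1, \ldots, y^\nu)$ with $y^i \in \mR^n$. Choose smooth compactly supported functions $\beta, \chi \colon \mR^n \to \mR$, where $\beta = 1$ on $Q_5$, while $\chi = 1$ on $Q_2$ and $\chi(u) = 0$ for $|u| \geq 3$. Define
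\[
F = (F^1, \ldots, F^\nu) \colon \fM \to \mR^N , \qquad F^i = \beta(\lambda_i) \, \lambda_i ~ \text{ on } U_i , \qquad F^i = 0 ~ \text{ off } U_i .
\]
Then $F$ is leafwise $C^1$ in every chart, so $\|F\| < \infty$, and $F^i = \lambda_i$ on $C_i(5)$. Choose a closed cube $Y \subset \mR^N$ with integer vertices which contains all points within distance $1$ of $F(\fM)$.

Fix an index $i$. For $t \in T_i$, define $r_t \colon \mR^N \to \mR^N$ by
\begin{equation}\label{eq-retraction}
r_t(y) = y + \chi(y^i) \left( F(\vp_i^{-1}(y^i, t)) - y \right) .
\end{equation}
The map $(y,t) \mapsto r_t(y)$ is leafwise $C^1$. It equals $y$ when $|y^i| \geq 3$, and depends only on $(y^i,t)$ when $|y^i| \leq 2$. Since $F^i = \lambda_i$ on $C_i(5)$, we also have
\begin{equation}\label{eq-fixed}
r_{\pi_i(x)}(F(x)) = F(x) \quad \text{for all } x \in C_i(5) .
\end{equation}

\begin{lemma}\label{lem-interpolate}
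For each $\delta > 0$ there are PL maps $\rho_t \colon \mR^N \to \mR^N$, for $t \in T_i$, such that $t \mapsto \rho_t$ is locally constant and:
\begin{enumerate}
\item $\rho_t(y) = y$ when $|y^i| \geq 3$;
\item $\rho_t(y) = g_t(y^i)$ when $|y^i| \leq 2$, for some PL map $g_t \colon Q_2 \to \mR^N$;
\item on $Y$, the difference $\rho_t - r_t$ is bounded by $\delta$ and is $\delta$-Lipschitz.
\end{enumerate}
\end{lemma}
\proof
Let $m \geq 1$ be an integer. Using a fine clopen partition, choose a locally constant map $\tau \colon T_i \to T_i$ which moves points by at most $1/m$. Give $\mR^N$ the standard triangulation of the cubical grid with vertices $\frac{1}{m}\mZ^N$. The vertices of an $N$-simplex are obtained by starting at a grid point and taking $N$ steps of length $1/m$, one in each positive coordinate direction, in some order. Let $\rho_t$ be affine on each simplex and equal to $r_{\tau(t)}$ at the vertices.

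The sets $Y$, $\{|y^i| \geq 3\}$ and $\{|y^i| \leq 2\}$ are subcomplexes. On the second of these $r_{\tau(t)}$ is the identity, which gives (1). On the third, $r_{\tau(t)}$ is a function of $y^i$. The projection $y \mapsto y^i$ is simplicial for the grid triangulations of $\mR^N$ and $\mR^n$, so (2) holds with $g_t$ the interpolation of this function.

Now let $y$ lie in an $N$-simplex $\sigma \subset Y$. The value $\rho_t(y)$ is an average of values of $r_{\tau(t)}$ on $\sigma$. The $k$-th partial derivative of $\rho_t|\sigma$ is the difference quotient of $r_{\tau(t)}$ along the edge of $\sigma$ parallel to the $k$-th axis, so it is an average of values of $\partial_k r_{\tau(t)}$ on $\sigma$. The maps $r$ and $Dr$ are uniformly continuous on $Y \times T_i$, and $\sigma$ has diameter $1/m$. Hence for $m$ large, $\rho_t - r_t$ and its derivative are bounded by $\delta$ on every such $\sigma$, for every $t$. This gives (3), as $Y$ is convex.
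\endproof

\subsection{Inductive step}

We next straighten a map near $F$ on one chart.

\begin{prop}\label{prop-step}
Given $1 \leq i \leq \nu$ and $\e > 0$, there exists $\delta > 0$ with the following property. For each continuous $H \colon \fM \to \mR^N$ with $\|H - F\| \leq \delta$, there is a continuous $H' \colon \fM \to \mR^N$ with $\|H' - F\| \leq \e$, which is polyhedral at every point of $C_i(1)$ and at every point where $H$ is polyhedral.
\end{prop}
\proof
Let $0 < \delta \leq 1/2$, take $\rho_t$ from Lemma~\ref{lem-interpolate}, and set
\[
H'(x) = \rho_{\pi_i(x)}(H(x)) ~ \text{ for } x \in C_i(5) , \qquad H'(x) = H(x) ~ \text{ otherwise.}
\]

\emph{Step 1. The map $H'$ is continuous, and is polyhedral wherever $H$ is.} On $C_i(5) - C_i(4)$ we have $|H^i| \geq |\lambda_i| - \delta > 3$. Thus $H' = H$ on the open set $\fM - C_i(4)$, by Lemma~\ref{lem-interpolate}(1). Near any point of $C_i(4)$ we have $H' = \rho_t \circ H$ for a single PL map $\rho_t$. Both claims follow.

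\emph{Step 2. The map $H'$ is polyhedral at each $x \in C_i(1)$.} Lemma~\ref{lem-box} applies to $\mu = H^i | C_i(5)$, and gives a box $\mu^{-1}(Q_2)$ about $x$. Shrink its transversal to a clopen neighborhood of $t = \pi_i(x)$ on which the family $\rho$ is constant. On the resulting box $H' = g_t \circ \mu$, by Lemma~\ref{lem-interpolate}(2).

\emph{Step 3. The estimate.} Let $L$ be a bound for $Dr$ on $Y \times T_i$, and let $\omega$ be a modulus of continuity for $Dr$ on this compact set. We claim that
\begin{equation}\label{eq-estimate}
\|H' - F\| ~\leq~ \big(\delta + 2\omega(2\delta)\big) \big(\|F\| + 1\big) + L \delta .
\end{equation}
The right side does not depend on $H$ and tends to $0$ with $\delta$, so this will finish the proof.

Let $P$ be a plaque of any of the charts, and let $x \in P$. If $x \notin C_i(4)$, then $H' - F = H - F$ near $x$, and there is nothing to check. Otherwise, set $t = \pi_i(x)$ and $A = Dr_t(F(x))$. A small connected neighborhood of $x$ in $P$ lies in $C_i(5)$, has $\pi_i$ constantly equal to $t$, and is mapped by both $F$ and $H$ into the ball of radius $2\delta$ about $F(x)$. This ball lies in $Y$, and $r_t - A$ is $\omega(2\delta)$-Lipschitz on it. By \eqref{eq-fixed}, on this neighborhood we have
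\begin{align*}
H' - F & = \rho_t \circ H - r_t \circ F \\
& = (\rho_t - r_t) \circ H + (r_t - A) \circ H - (r_t - A) \circ F + A \circ (H - F) .
\end{align*}
Both $F$ and $H$ are $(\|F\|+1)$-Lipschitz on $P$. Adding the Lipschitz constants of the four terms, with Lemma~\ref{lem-interpolate}(3) for the first, gives the right side of \eqref{eq-estimate}. Finally, the first line gives $|H'(x) - F(x)| \leq \delta + L\delta$, and \eqref{eq-estimate} follows.
\endproof

\proof[Proof of Theorem~\ref{thm-straight}]
Set $\e_\nu = 1/2$. For $i = \nu, \ldots, 1$, let $\e_{i-1}$ be the constant $\delta$ given by Proposition~\ref{prop-step} for $i$ and $\e_i$. Starting from $H_0 = F$, the proposition yields maps $H_i$ with $\|H_i - F\| \leq \e_i$ which are polyhedral on $C_1(1) \cup \cdots \cup C_i(1)$. Then $f = H_\nu$ is polyhedral everywhere. By Lemma~\ref{lem-box}, its component $f^i$ is injective on each plaque of $\vp_i$.
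\endproof

\begin{cor}\label{cor-boxes}
There are finitely many boxes $B_\alpha$ whose cores cover $\fM$, and PL $n$-balls $D_\alpha \subset \mR^N$, such that
\begin{equation}\label{eq-boxes}
(f, \theta_\alpha) \colon B_\alpha \to D_\alpha \times S_\alpha
\end{equation}
is a homeomorphism which carries $B_\alpha^\circ$ onto $(D_\alpha - \partial D_\alpha) \times S_\alpha$.
\end{cor}
\proof
Given $x \in C_i(1)$, choose a box $B \cong E \times S$ about $x$, contained in $C_i(5)$, on which $f = g \circ \mu$ with $g$ a PL map. A slice $E \times \{t\}$ is connected, so it lies in one plaque. Hence $g$ is injective, and is a homeomorphism onto the PL ball $D = g(E)$. By compactness, the cores of finitely many of these boxes cover $\fM$.
\endproof

\section{Inverse limit presentations}\label{sec-limits}

In this section, we deduce Theorem~\ref{thm-main} from Corollary~\ref{cor-boxes}. We identify $B_\alpha$ with $D_\alpha \times S_\alpha$ by \eqref{eq-boxes}, so that $f(y,t) = y$. Choose a triangulation $K$ of the polyhedron $f(\fM) = \bigcup D_\alpha$ in which every $D_\alpha$ is a subcomplex. Let $b_v$ denote the barycentric coordinate function of a vertex $v$ of $K$. The \emph{carrier} of a point of $K$ is the smallest simplex containing it.

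\subsection{Lifting the triangulation}

A \emph{lift} of a simplex $\sigma$ of $K$ is a continuous map $s \colon \sigma \to \fM$ such that $f \circ s$ is the identity.

\begin{lemma}\label{lem-lifts}
Two lifts of a simplex which agree at one point are equal. For each $x \in \fM$, the carrier of $f(x)$ has a unique lift $s_x$ whose image contains $x$. If $x = (y,t) \in B_\alpha$, then this carrier lies in $D_\alpha$ and $s_x = (\, \cdot \, , t)$.
\end{lemma}
\proof
Suppose that lifts $s, s'$ of $\sigma$ agree at $y$, and choose $\alpha$ with $s(y) \in B_\alpha^\circ$. Both lifts map a connected neighborhood of $y$ in $\sigma$ into $B_\alpha$. Their $S_\alpha$-coordinates are constant there, so $s = s'$ near $y$. Thus the set where $s = s'$ is open and closed, and is all of $\sigma$.

If $x = (y,t) \in B_\alpha$, then the carrier of $y$ lies in the subcomplex $D_\alpha$, and $(\, \cdot \, , t)$ is a lift of it through $x$. It is unique by the first part.
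\endproof

\subsection{Partitions of the vertex set}

Let $V \subset \fM$ be the preimage under $f$ of the set of vertices of $K$. Then $V$ is compact, and each of its points has a neighborhood $V \cap B_\alpha$ in $V$ which is a finite disjoint union of copies of $S_\alpha$. Hence $V$ is a transversal space. Choose finite partitions $\cV_1, \cV_2, \ldots$ of $V$ into non-empty clopen sets on which $f$ is constant, with each partition refining the previous one and with mesh tending to $0$.

For $w \in V$, let $[w]_\ell$ be the member of $\cV_\ell$ containing $w$, regarded as a basis vector of $\mR^{\cV_\ell}$. Define $q_\ell \colon \fM \to \mR^{\cV_\ell}$ by
\begin{equation}\label{eq-q}
q_\ell(x) = \sum_v b_v(f(x)) \, [s_x(v)]_\ell ,
\end{equation}
where $v$ runs over the vertices of the carrier of $f(x)$, and set $M_\ell = q_\ell(\fM)$. By Lemma~\ref{lem-lifts}, on the box $B_\alpha$ this formula becomes
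\begin{equation}\label{eq-qbox}
q_\ell(y,t) = \sum_v b_v(y) \, [(v,t)]_\ell ,
\end{equation}
where $v$ now runs over all vertices of $D_\alpha$. It follows that $q_\ell$ is continuous, and that each $q_\ell(\, \cdot \, , t)$ is a simplicial map from $D_\alpha$ to the standard simplex of $\mR^{\cV_\ell}$. Thus $M_\ell$ is a subcomplex of that simplex, and it is connected because $\fM$ is.

Define linear maps $p_\ell \colon \mR^{\cV_\ell} \to \mR^{\cV_{\ell-1}}$ and $\Pi_\ell \colon \mR^{\cV_\ell} \to \mR^N$ by $p_\ell([w]_\ell) = [w]_{\ell-1}$ and $\Pi_\ell([w]_\ell) = f(w)$. Then \eqref{eq-q} gives
\begin{equation}\label{eq-commute}
p_\ell \circ q_\ell = q_{\ell-1} , \qquad \Pi_\ell \circ q_\ell = f .
\end{equation}
So these maps restrict to simplicial surjections $p_\ell \colon M_\ell \to M_{\ell-1}$ and $\Pi_\ell \colon M_\ell \to K$.

Since $\Pi_\ell(q_\ell(y,t)) = y$, the map $\Pi_\ell$ carries each \emph{sheet} $q_\ell(D_\alpha \times \{t\})$ isomorphically onto $D_\alpha$. As $\Pi_{\ell-1} \circ p_\ell = \Pi_\ell$, the map $p_\ell$ carries each sheet isomorphically onto a sheet. In particular, it collapses no simplex. It is proper, since $M_\ell$ is compact.

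\begin{prop}\label{prop-limit}
The maps $q_\ell$ define a homeomorphism $q \colon \fM \to \varprojlim \, \{ p_\ell \colon M_\ell \to M_{\ell-1} \}$.
\end{prop}
\proof
The map $q = (q_\ell)$ is well-defined by \eqref{eq-commute}, and is continuous. For a point $(z_\ell)$ of the inverse limit, the sets $q_\ell^{-1}(z_\ell)$ are nested, compact and non-empty, so $q$ is onto.

Suppose that $q(x) = q(x')$. Then $f(x) = f(x')$ by \eqref{eq-commute}; let $v$ be a vertex of the carrier of this point. In \eqref{eq-q} all coefficients are positive, and $[s_x(v)]_\ell$ is the only basis vector occurring which $\Pi_\ell$ sends to $v$. Hence $[s_x(v)]_\ell = [s_{x'}(v)]_\ell$ for every $\ell$, and so $s_x(v) = s_{x'}(v)$. Lemma~\ref{lem-lifts} gives $s_x = s_{x'}$, and evaluating at $f(x)$ gives $x = x'$. Thus $q$ is a continuous bijection of compact Hausdorff spaces.
\endproof

\subsection{The branched structure}

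It remains to find branched charts for $M_\ell$.

\begin{prop}\label{prop-branched}
There exists $\ell_0$ such that $M_\ell$ is a triangulated branched $n$-manifold for all $\ell \geq \ell_0$.
\end{prop}
\proof
Let $\eta > 0$ be such that every subset of $\fM$ of diameter less than $\eta$ lies in some core $B_\alpha^\circ$. The compact sets
\[
\{ (x,x') \in \fM \times \fM \mid q_\ell(x) = q_\ell(x') , ~ d_{\fM}(x,x') \geq \eta \}
\]
decrease with $\ell$, and have empty intersection by Proposition~\ref{prop-limit}. So they are empty for all $\ell$ from some $\ell_0$ on, and then each fiber of $q_\ell$ lies in a core.

For $\ell \geq \ell_0$, set $\Pi = \Pi_\ell$ and $W_\alpha = q_\ell(B_\alpha)$. Then $W_\alpha$ is the union of the sheets $q_\ell(D_\alpha \times \{t\})$. There are only finitely many of these, as they are subcomplexes of $M_\ell$, so Definition~\ref{def-branched}(1) holds. Given $z \in M_\ell$, choose $\alpha$ with $q_\ell^{-1}(z) \subset B_\alpha^\circ$. Then $\Pi(z) \notin \partial D_\alpha$, and $M_\ell - q_\ell(\fM - B_\alpha^\circ)$ is an open neighborhood of $z$ contained in $W_\alpha$. This is Definition~\ref{def-branched}(2).
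\endproof

\proof[Proof of Theorem~\ref{thm-main}]
Discarding the terms with $\ell < \ell_0$ does not change the inverse limit, so Propositions~\ref{prop-limit} and \ref{prop-branched} give the presentation.

If all but finitely many $p_\ell$ are homeomorphisms, then $\fM$ is homeomorphic to a polyhedron. It is then locally connected, so each $T_i$ is finite and $\fM$ is a manifold. Otherwise, we compose the bonding maps in consecutive blocks, each containing a map which is not injective. The inverse limit and the other properties are unchanged, and none of the new bonding maps is a homeomorphism.
\endproof

\begin{thebibliography}{99}

\bibitem{ALM2011}
F.~Alcalde Cuesta, \'A.~Lozano Rojo and M.~Macho Stadler,
\emph{Transversely Cantor laminations as inverse limits},
Proc. Amer. Math. Soc. 139 (2011), 2615--2630.

\bibitem{AP1998}
J.~Anderson and I.~Putnam,
\emph{Topological invariants for substitution tilings and their associated $C^*$-algebras},
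Ergodic Theory Dynam. Systems 18 (1998), 509--537.

\bibitem{BBG2006}
J.~Bellissard, R.~Benedetti and J.-M.~Gambaudo,
\emph{Spaces of tilings, finite telescopic approximations and gap-labeling},
Comm. Math. Phys. 261 (2006), 1--41.

\bibitem{CHL2013}
A.~Clark, S.~Hurder and O.~Lukina,
\emph{Voronoi tessellations for matchbox manifolds},
Topology Proc. 41 (2013), 167--259; arXiv:1107.1910.

\bibitem{CHL2014}
A.~Clark, S.~Hurder and O.~Lukina,
\emph{Shape of matchbox manifolds},
Indag. Math. 25 (2014), 669--712; arXiv:1308.3535.

\bibitem{FIKLN2020}
C.~Fefferman, S.~Ivanov, Y.~Kurylev, M.~Lassas and H.~Narayanan,
\emph{Reconstruction and interpolation of manifolds I: The geometric Whitney problem},
Found. Comput. Math. 20 (2020), 1035--1133; arXiv:1508.00674.

\bibitem{Freudenthal1942}
H.~Freudenthal,
\emph{Simplizialzerlegungen von beschr\"ankter Flachheit},
Ann. of Math. (2) 43 (1942), 580--582.

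\bibitem{LR2013}
\'A.~Lozano Rojo,
\emph{Codimension zero laminations are inverse limits},
Topology Appl. 160 (2013), 341--349; arXiv:1204.6439.

\bibitem{Reifenberg1960}
E.R.~Reifenberg,
\emph{Solution of the Plateau problem for $m$-dimensional surfaces of varying topological type},
Acta Math. 104 (1960), 1--92.

\bibitem{RS1972}
C.P.~Rourke and B.J.~Sanderson,
\emph{Introduction to piecewise-linear topology},
Springer-Verlag, 1972.

\bibitem{Sadun2003}
L.~Sadun,
\emph{Tiling spaces are inverse limits},
J. Math. Phys. 44 (2003), 5410--5414.

\bibitem{Whitehead1940}
J.H.C.~Whitehead,
\emph{On $C^1$-complexes},
Ann. of Math. (2) 41 (1940), 809--824.

\bibitem{Williams1974}
R.F.~Williams,
\emph{Expanding attractors},
Inst. Hautes \'Etudes Sci. Publ. Math. 43 (1974), 169--203.

\end{thebibliography}

\end{document}
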